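\documentclass{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\X}{\mathcal X}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\arcosh}{\operatorname{arcosh}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thma}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\begin{abstract}
We determine how small an eigenvalue of the matrix $\gcd(m,n)^{2\alpha}/(mn)^\alpha$ can be when $m$ and $n$ range over an arbitrary set of $N$ positive integers. For every $\alpha>1/2$ the least possible eigenvalue is asymptotic to the reciprocal of the greatest possible one, a relation previously known for $\alpha>1$. For $\alpha\leq 1/2$ their logarithms are asymptotically opposite. We then replace the weights $p^{-\alpha}$ by arbitrary weights bounded away from $1$ and prove a polynomial lower bound. It follows from a nearly sharp inequality for products of commuting idempotent matrices.
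\end{abstract}

\title{The Smallest Eigenvalue of a GCD Matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}
\label{SecIntro}

Given a real number $\alpha>0$ and a finite set $S$ of positive integers, the {\em GCD matrix} of $S$ is
\[
G_S=\left(\frac{\gcd(m,n)^{2\alpha}}{(mn)^\alpha}\right)_{m,n\in S}.
\]
This matrix is positive definite. Let $\lambda_\alpha(N)$ be the infimum of its smallest eigenvalue, and $\Lambda_\alpha(N)$ the supremum of its largest eigenvalue, over all sets $S$ of $N$ elements. No bound is placed on the size of the integers in $S$.

For example, take $\alpha=1$ and let $\psi(x)=\{x\}-1/2$ be the sawtooth function. Since $\int_0^1\psi(mx)\psi(nx)\,dx=\gcd(m,n)^2/(12mn)$, the numbers $\lambda_1(N)$ and $\Lambda_1(N)$ are the best constants for which
\[
\lambda_1(N)\sum_{n\in S}|c_n|^2\leq 12\int_0^1\Big|\sum_{n\in S}c_n\psi(nx)\Big|^2dx\leq\Lambda_1(N)\sum_{n\in S}|c_n|^2
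\]
holds whenever $|S|=N$. Thus $\lambda_1(N)$ measures how close $N$ dilates of $\psi$ can come to being linearly dependent.

For $\alpha>1$, Lindqvist and Seip \cite{LS} found both ends of the spectrum: $\Lambda_\alpha(N)$ tends to $\zeta(\alpha)^2/\zeta(2\alpha)$, and $\lambda_\alpha(N)$ tends to the reciprocal of this number. For $\alpha\leq1$ the upper end has been studied in a line of work going back to G\'al \cite{Gal}. It is known that:
\begin{itemize}
\item $\Lambda_1(N)\sim 6e^{2\gamma}\pi^{-2}(\log\log N)^2$, where $\gamma$ is Euler's constant \cite{LR},
\item $\log\Lambda_\alpha(N)\asymp(\log N)^{1-\alpha}(\log\log N)^{-\alpha}$ if $1/2<\alpha<1$ \cite{ABS},
\item $\log\Lambda_{1/2}(N)\sim2\sqrt2\,(\log N\log\log\log N/\log\log N)^{1/2}$ \cite{BS,BT}, and
\item $\Lambda_\alpha(N)=N^{1-2\alpha}(\log N)^{O(1)}$ if $0<\alpha<1/2$ \cite{BHS}.
\end{itemize}
The last three results are stated in those papers for $\Gamma_\alpha(N)$, the supremum of the average row sum of $G_S$. They carry over because $\Gamma_\alpha(N)\leq\Lambda_\alpha(N)\ll\log N\max_{n\leq N}\Gamma_\alpha(n)$ \cite[Section 4]{ABS}.

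Much less is known about the lower end. The Poisson integral formula of \cite{ABS} bounds the smallest eigenvalue from below by $\prod(1-p^{-\alpha})/(1+p^{-\alpha})$, where $p$ runs over all primes dividing a member of $S$. The bounds of Hong and Loewy \cite{HL} and their successors \cite{AKYD,MH} use an extremal constant for triangular $(0,1)$-matrices, which is exponentially small in $N$. The arguments for the largest eigenvalue rely on the positivity of the top eigenvector, whereas a small eigenvalue comes from cancellation. As far as we know, the rate of decay of $\lambda_\alpha(N)$ has not been determined for any $\alpha\leq1$. We show that in every range it mirrors the rate of growth of $\Lambda_\alpha(N)$.

\begin{thma}[Corollary \ref{CorAbove}]If $\alpha>1/2$, then $\lambda_\alpha(N)\Lambda_\alpha(N)\to1$ as $N\to\infty$. In particular,
\[
\lambda_1(N)\sim\frac{\pi^2}{6e^{2\gamma}(\log\log N)^2}.
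\]
\end{thma}

\begin{thma}[Theorem \ref{ThmCritical}]We have $(\log N)^{-2}\ll\lambda_{1/2}(N)\Lambda_{1/2}(N)\ll(\log N)^3$. Consequently
\[
\log\lambda_{1/2}(N)\sim-2\sqrt2\left(\frac{\log N\log\log\log N}{\log\log N}\right)^{1/2}.
\]
\end{thma}

\begin{thma}[Theorem \ref{ThmBelow}]If $0<\alpha<1/2$, then $\lambda_\alpha(N)=N^{2\alpha-1+o(1)}$.
\end{thma}

Following \cite{ABS}, we allow the numbers $p^{-\alpha}$ to be replaced by any nonincreasing sequence of weights $t_j\in(0,1)$. The product of the two extreme eigenvalues tends to $1$ for all square-summable weights (Theorem \ref{ThmSquareSummable}), and is $N^{o(1)}$ for all weights tending to zero (Theorem \ref{ThmNull}). Without decay this reciprocity can fail, but the smallest eigenvalue is still bounded below by a fixed power of $N$ (Theorem \ref{ThmBounded}). That bound comes from the following result, in which the number of factors is unrestricted.

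\begin{thma}[Theorem \ref{ThmIdempotents}]A product of commuting idempotents, each of norm at most $K\geq1$, on a Hilbert space of dimension $n$ has norm at most $n^{2+\log_2K}$. The exponent cannot be lowered below $\log_2K$.
\end{thma}

The paper is arranged as follows. Section \ref{SecGeneralized} introduces generalized GCD matrices and their elementary properties. In Section \ref{SecMobius} we diagonalize these matrices by M\"obius inversion on a semilattice, and we compare the two ends of the spectrum for downward closed sets. Section \ref{SecSquareSummable} treats $\alpha>1/2$ and $\alpha=1/2$. Section \ref{SecNull} reduces arbitrary sets to downward closed ones, which handles $\alpha<1/2$. Section \ref{SecBounded} is devoted to commuting idempotents and to weights that do not decay. We close in Section \ref{SecFurther} with some questions that remain.

\section{Generalized GCD Matrices}
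\label{SecGeneralized}

Throughout, $t=(t_1,t_2,\ldots)$ is a nonincreasing sequence in $(0,1)$, and $\X$ is the group of integer sequences with finitely many nonzero terms. For $x\in\X$ we write $t^{|x|}=\prod_jt_j^{|x_j|}$. Matrix norms are operator norms unless marked otherwise, and $\preceq$ is the positive semidefinite order. Implied constants may depend on $\alpha$.

\begin{defn}Put $G(x,y)=t^{|x-y|}$. The {\em generalized GCD matrix} of a finite set $S\subset\X$ is $G_S=(G(x,y))_{x,y\in S}$. Its smallest and largest eigenvalues are $\lambda(S)$ and $\Lambda(S)$, and
\[
\lambda_t(N)=\inf_{1\leq|S|\leq N}\lambda(S),\qquad\Lambda_t(N)=\sup_{1\leq|S|\leq N}\Lambda(S).
\]
\end{defn}

By interlacing, it makes no difference to require $|S|=N$. Translating $S$ does not change $G_S$, so we may always move $S$ into the nonnegative orthant. If $t_j=p_j^{-\alpha}$, where $p_j$ is the $j$th prime, then identifying an integer with its sequence of prime exponents gives $\lambda_t=\lambda_\alpha$ and $\Lambda_t=\Lambda_\alpha$.

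Let $T_j=(t_j^{|a-b|})_{a,b\in\Z}$. This is the Toeplitz operator on $\ell^2(\Z)$ with symbol $(1-t_j^2)/|1-t_jz|^2$, so
\begin{equation}
\label{EqSymbol}
\frac{1-t_j}{1+t_j}I\preceq T_j\preceq\frac{1+t_j}{1-t_j}I.
\end{equation}
The extreme eigenvalues of its $m\times m$ sections tend to these two bounds as $m\to\infty$. Its inverse is tridiagonal, with
\begin{equation}
\label{EqInverse}
T_j^{-1}(a,a)=\frac{1+t_j^2}{1-t_j^2},\qquad T_j^{-1}(a,a\pm1)=-\frac{t_j}{1-t_j^2}.
\end{equation}
If $S$ involves only the first $r$ coordinates, then $G_S$ is a principal submatrix of $T_1\otimes\cdots\otimes T_r$, and so it is positive definite. The norm of a positive semidefinite block matrix is at most the sum of the norms of its diagonal blocks. Hence
\begin{equation}
\label{EqSubadditive}
\Lambda_t(kN)\leq k\Lambda_t(N)\qquad(k=1,2,\ldots).
\end{equation}

The first few coordinates affect the two ends of the spectrum in reciprocal ways.

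\begin{thm}
\label{ThmHead}
Fix $J$, let $t'=(t_{J+1},t_{J+2},\ldots)$, and put $A_J=\prod_{j\leq J}(1+t_j)/(1-t_j)$. Then
\[
\Lambda_t(N)\leq A_J\Lambda_{t'}(N),\qquad\lambda_t(N)\geq A_J^{-1}\lambda_{t'}(N).
\]
Moreover, for each $\varepsilon>0$ there is an integer $k$ such that, for all $N$,
\[
\Lambda_t(kN)\geq(1-\varepsilon)A_J\Lambda_{t'}(N),\qquad\lambda_t(kN)\leq(1+\varepsilon)A_J^{-1}\lambda_{t'}(N).
\]
\end{thm}
\begin{proof}Let $G'=T_{J+1}\otimes\cdots\otimes T_r$ with $r$ large. By (\ref{EqSymbol}), the operator $T_1\otimes\cdots\otimes T_r$ lies between $A_J^{-1}(I\otimes G')$ and $A_J(I\otimes G')$. The principal submatrix of $I\otimes G'$ indexed by $S$ is a direct sum of generalized GCD matrices for $t'$, each of size at most $|S|$. This gives the first pair of inequalities. For the second pair take $S=\{1,\ldots,m\}^J\times S'$ with $m$ large and $k=m^J$. Then $G_S$ is the Kronecker product of $m\times m$ sections of $T_1,\ldots,T_J$ with the matrix of $S'$.
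\end{proof}

We also have a first comparison between the two ends.

\begin{thm}
\label{ThmCS}
If $S$ involves only the first $r$ coordinates, then
\[
\lambda(S)\Lambda(S)\geq\prod_{j\leq r}\frac{1-t_j^2}{1+t_j^2}.
\]
\end{thm}
\begin{proof}Let $T=T_1\otimes\cdots\otimes T_r$, and let $\kappa$ be the reciprocal of the product in the statement. By (\ref{EqInverse}), $|T^{-1}(x,y)|\leq\kappa\,t^{|x-y|}$ for all $x,y\in\Z^r$. Let $f$ be a unit eigenvector of $G_S$ for $\lambda(S)$, extended by zero. The Cauchy--Schwarz inequality gives
\[
1\leq\langle Tf,f\rangle\langle T^{-1}f,f\rangle\leq\lambda(S)\,\kappa\,\langle G_S|f|,|f|\rangle\leq\kappa\,\lambda(S)\Lambda(S).\qedhere
\]
\end{proof}

\section{M\"obius Inversion and the Two Ends of the Spectrum}
\label{SecMobius}

In this section we factor $G_S$ when $S$ is downward closed. The factors of $G_S$ and of $G_S^{-1}$ turn out to be nearly the same, apart from signs.

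\subsection{The Factorization}

\begin{defn}For $x,y\in\X$, write $y\leq x$ if $y_j$ lies between $0$ and $x_j$, inclusive, for every $j$. A set $D\subset\X$ is a {\em down-set} if $y\leq x\in D$ implies $y\in D$.
\end{defn}

With this order $\X$ is a meet semilattice with least element $0$. On the nonnegative orthant it is the divisibility order. The elements below $x$ form a product of chains, of cardinality
\[
\tau(x)=\prod_j(|x_j|+1).
\]
Its M\"obius function $\mu(y,x)$ therefore equals $(-1)^{\sum_j|x_j-y_j|}$ if $y\leq x$ and $|x_j-y_j|\leq1$ for all $j$, and is zero otherwise. We define
\[
Z(x,y)=\begin{cases}t^{|x-y|}&\textup{if }y\leq x,\\0&\textup{otherwise,}\end{cases}
\qquad M(x,y)=\mu(y,x)\,t^{|x-y|},\qquad w(x)=\prod_{j:\,x_j\neq0}(1-t_j^2).
\]
For $y\leq x$ we have $t^{|x-y|}=t^{|x|}/t^{|y|}$. So, by M\"obius inversion, the restrictions of $Z$ and $M$ to any finite down-set are inverse matrices. The next identity is the form that the factorization of Smith \cite{Smith} and Lindstr\"om \cite{Lindstrom} takes on $\X$.

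\begin{thm}
\label{ThmFactor}
For all $x,y\in\X$,
\begin{equation}
\label{EqFactor}
G(x,y)=\sum_{z\in\X}Z(x,z)\,w(z)\,Z(y,z).
\end{equation}
Hence on a finite down-set $D$ we have $G_D=ZWZ^T$ and $G_D^{-1}=M^TW^{-1}M$, where $W$ is the diagonal matrix with entries $w(x)$.
\end{thm}
\begin{proof}Both sides of (\ref{EqFactor}) are products over the coordinates, so consider a single coordinate, with weight $\rho$ and values $a,b\in\Z$. Let $m$ be the absolute value of the meet of $a$ and $b$. Then $|a-b|=|a|+|b|-2m$, and the right side is
\[
\rho^{|a|+|b|}\Big(1+\sum_{i=1}^m(1-\rho^2)\rho^{-2i}\Big)=\rho^{|a|+|b|-2m}.\qedhere
\]
\end{proof}

Let $Q(x,y)=|M(x,y)|$. Conjugating by the diagonal matrix with entries $(-1)^{\sum_j|x_j|}$ turns $M$ into $Q$, so these two matrices have the same norm on $D$.

\begin{cor}
\label{CorDown}
Let $D$ be a finite down-set, let $\Omega=\max_{x\in D}1/w(x)$, and restrict $Z$ and $Q$ to $D$. Then
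\[
\Omega^{-1}\|Z\|^2\leq\Lambda(D)\leq\|Z\|^2,\qquad\|Q\|^2\leq1/\lambda(D)\leq\Omega\|Q\|^2.
\]
In particular, $1/\lambda(D)\leq\Omega^2\Lambda(D)$.
\end{cor}
\begin{proof}Apply $\Omega^{-1}I\preceq W\preceq I$ in Theorem \ref{ThmFactor}. For the last assertion, $0\leq Q\leq Z$ entrywise, so $\|Q\|\leq\|Z\|$.
\end{proof}

\subsection{From Large Eigenvalues to Small Ones}

Compression to divisor closed sets goes back to G\'al \cite{Gal}. The version in \cite[Lemma 2]{ABS} enlarges the weights. Because we allow negative coordinates, we can compress without any loss.

\begin{thm}
\label{ThmCompress}
For every finite $S\subset\X$ there are a down-set $D$ with $|D|\leq|S|$ and a positive unit vector $c$ on $D$ such that $\langle G_Dc,c\rangle\geq\Lambda(S)$ and $c(y)\geq c(x)$ whenever $y\leq x$.
\end{thm}
\begin{proof}We use the following rearrangement inequality \cite[Theorem 371]{HLP}. If $f,g$ are nonnegative finitely supported functions on $\Z$ and $0<\rho<1$, then $\sum_{a,b}\rho^{|a-b|}f(a)g(b)$ does not decrease when the values of $f$ and of $g$ are each rearranged to be nonincreasing along the list $0,1,-1,2,-2,\ldots$.

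Start with a positive unit eigenvector $c$ of $G_S$ for $\Lambda(S)$, extended by zero to a box $[-m,m]^r$ containing $S$. Choose $j\leq r$, and rearrange $c$ in this way along every line parallel to the $j$th axis. This preserves the norm of $c$ and the size of its support. Applying the inequality to each pair of lines shows that $\sum_{x,y}G(x,y)c(x)c(y)$ does not decrease.

Let $\iota(a)$ be the position of $a$ in the list. Whenever such a step changes $c$, it strictly decreases $\sum_xc(x)\sum_{j\leq r}\iota(x_j)$. There are finitely many arrangements in the box, so we reach one that no step changes. It is nonincreasing with respect to $\leq$, and we take $D$ to be its support.
\end{proof}

\begin{thm}
\label{ThmUpper}
For every $t$ and $N$,
\[
\lambda_t(N)\Lambda_t(N)\leq\min\bigg\{\prod_{j<N}\Big(1+\frac{\sqrt2\,t_j^2}{1-t_j^2}\Big)^2,\ \prod_{j\leq\log_2N}(1-t_j)^{-2}\bigg\}.
\]
\end{thm}
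\begin{proof}Let $|S|\leq N$, and take $D$ and $c$ from Theorem \ref{ThmCompress}. Then $\Lambda(S)\leq\|Z^Tc\|^2$, while $\|Q\|^2\leq1/\lambda_t(N)$ by Corollary \ref{CorDown}. It is therefore enough to compare $\|Z^Tc\|$ with $\|Q\|$.

Let $E_j$ be the matrix on $D$ with $E_j(x,y)=1$ if $x_j\neq0$ and $y$ is obtained by moving $x_j$ one step toward $0$, and with all other entries zero. These matrices commute and are nilpotent. We have $Z=\prod_j(I-t_jE_j)^{-1}$ and $Q=\prod_j(I+t_jE_j)$, so
\[
Z=Q\prod_j(I-t_j^2E_j^2)^{-1}.
\]
A power of $E_j$ has at most one $1$ in each row and at most two in each column, so its norm is at most $\sqrt2$. If $E_j\neq0$, then $D$ contains the $j$th unit vector or its negative. Thus fewer than $N$ of the $E_j$ are nonzero. Summing the geometric series, and recalling that $t$ is nonincreasing, gives the first bound.

For the second bound, consider $(Z^Tc)(y)=\sum_{x\geq y}t^{|x-y|}c(x)$, where $x$ runs over $D$. Group its terms according to $x'=y+\sgn(x-y)$, with the sign taken in each coordinate. Since $y\leq x'\leq x$, we have $x'\in D$ and $c(x)\leq c(x')$. The group belonging to $x'$ thus contributes at most
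\[
Q(x',y)\,c(x')\prod_{j:\,x'_j\neq y_j}(1-t_j)^{-1}.
\]
As $\tau(x')\leq N$, this product has at most $\log_2N$ factors. So $Z^Tc\leq\prod_{j\leq\log_2N}(1-t_j)^{-1}\,Q^Tc$ entrywise, and the second bound follows.
\end{proof}

\section{Square-Summable Weights and the Critical Exponent}
\label{SecSquareSummable}

When $\sum t_j^2<\infty$, Theorems \ref{ThmCS} and \ref{ThmUpper} already bound $\lambda_t(N)\Lambda_t(N)$ above and below by positive constants. Theorem \ref{ThmHead} will remove these constants, at the price of multiplying $N$ by a fixed integer. We first show that this price is negligible.

\begin{thm}
\label{ThmSlow}
If $\sum t_j^2<\infty$, then $\Lambda_t(2N)/\Lambda_t(N)\to1$.
\end{thm}
\begin{proof}This is clear if the nondecreasing sequence $\Lambda_t(N)$ is bounded, so assume it is not. Fix $J$ and put
\[
\eta=\Big(\sum_{j>J}\frac{2t_j^2}{1-t_j^2}\Big)^{1/2}+\frac{2t_{J+1}}{1-t_{J+1}}.
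\]
Since $\eta\to0$ as $J\to\infty$, it suffices to show that $\Lambda_t(N)\geq(1-4\eta)\Lambda(S)$ whenever $|S|\leq2N$ and $\Lambda(S)>4A_J$.

Write $\Lambda=\Lambda(S)$, and let $c$ be a positive unit eigenvector for $\Lambda$. For $E,F\subset S$ set
\[
m(E)=\sum_{x\in E}c(x)^2,\qquad b(E,F)=\sum_{x\in E,\,y\in F}G(x,y)c(x)c(y).
\]
We will find $E\subset S$ with
\begin{equation}
\label{EqCut}
1/4\leq m(E)\leq3/4,\qquad b(E,S\setminus E)\leq\eta\Lambda.
\end{equation}
The eigenvalue equation gives $b(F,S)=\Lambda m(F)$ for all $F$. So (\ref{EqCut}) implies $b(F,F)\geq(1-4\eta)\Lambda m(F)$ both for $F=E$ and for $F=S\setminus E$. One of these two sets has at most $N$ elements, which proves the claim.

Suppose that the $j$th coordinate is constantly $a$ on a set $E$ and constantly $a'$ on a set $F$. The kernel obtained from $G$ by omitting the $j$th coordinate is positive semidefinite, and it agrees with $G$ on $E\times E$ and on $F\times F$. The Cauchy--Schwarz inequality for this kernel gives
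\begin{equation}
\label{EqSlices}
b(E,F)\leq t_j^{|a-a'|}\Lambda\sqrt{m(E)m(F)}.
\end{equation}

Now let $S_J=S$. For $j>J$, divide $S_{j-1}$ into the slices $S_{j-1}^a=\{x\in S_{j-1}:x_j=a\}$, and let $S_j=S_{j-1}^{a_j}$ be a slice on which $m$ is largest. For large $j$ the points of $S_j$ differ only in the first $J$ coordinates, so $\Lambda(S_j)\leq A_J$. If such an $S_j$ had $m(S_j)>3/4$, then splitting $c$ into its parts on and off $S_j$ would give $\sqrt\Lambda\leq\sqrt{A_J}+\sqrt\Lambda/2$, contrary to $\Lambda>4A_J$. Hence there is a first $k>J$ with $m(S_k)\leq3/4$.

If $m(S_k)\geq1/4$, take $E=S_k$. Otherwise every slice of $S_{k-1}$ has mass less than $1/4$, and we take for $E$ a union of these slices with mass in $[1/4,1/2]$. The complement of $E$ consists of the remaining slices of $S_{k-1}$, together with the disjoint sets $S_{j-1}^a$ for $J<j<k$ and $a\neq a_j$. On $E$ we have $x_j=a_j$ for $J<j<k$. By (\ref{EqSlices}),
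\[
\frac{b(E,S\setminus E)}{\Lambda}\leq\sum_{a\neq a'}t_k^{|a-a'|}\sqrt{m(S_{k-1}^a)m(S_{k-1}^{a'})}+\sum_{J<j<k}\ \sum_{a\neq a_j}t_j^{|a-a_j|}\sqrt{m(S_{j-1}^a)}.
\]
The first sum is at most $2t_k/(1-t_k)$. By the Cauchy--Schwarz inequality, the second is at most the first term of $\eta$. This proves (\ref{EqCut}).
\end{proof}

\begin{thm}
\label{ThmSquareSummable}
If $\sum t_j^2<\infty$, then $\lambda_t(N)\Lambda_t(N)\to1$.
\end{thm}
\begin{proof}Let $0<\varepsilon<1$. By Theorems \ref{ThmCS} and \ref{ThmUpper}, we may choose $J$ so large that the tail $t'$ satisfies
\[
1-\varepsilon\leq\lambda_{t'}(N)\Lambda_{t'}(N)\leq1+\varepsilon
\]
for all $N$. With $k$ as in Theorem \ref{ThmHead}, the factors $A_J$ cancel and we obtain
\[
\lambda_t(N)\Lambda_t(kN)\geq(1-\varepsilon)^2,\qquad\lambda_t(kN)\Lambda_t(N)\leq(1+\varepsilon)^2.
\]
Since $\lambda_t$ is nonincreasing, for $N\geq k$ we have
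\[
\frac{(1-\varepsilon)^2}{\Lambda_t(kN)}\leq\lambda_t(N)\leq\frac{(1+\varepsilon)^2}{\Lambda_t(\lfloor N/k\rfloor)}.
\]
By Theorem \ref{ThmSlow}, both denominators are asymptotic to $\Lambda_t(N)$.
\end{proof}

Taking $t_j=p_j^{-\alpha}$ and inserting the estimates for $\Lambda_\alpha$ listed in Section \ref{SecIntro}, we get:

\begin{cor}
\label{CorAbove}
If $\alpha>1/2$, then $\lambda_\alpha(N)\sim1/\Lambda_\alpha(N)$. In particular $\lambda_1(N)\sim\pi^2/(6e^{2\gamma}(\log\log N)^2)$, and for $1/2<\alpha<1$,
\[
-\log\lambda_\alpha(N)\asymp(\log N)^{1-\alpha}(\log\log N)^{-\alpha}.
\]
\end{cor}

At $\alpha=1/2$ the series $\sum t_j^2$ diverges, but slowly enough that we can discard the large primes.

\begin{thm}
\label{ThmCritical}
We have $(\log N)^{-2}\ll\lambda_{1/2}(N)\Lambda_{1/2}(N)\ll(\log N)^3$. In particular, $\log\lambda_{1/2}(N)\sim-\log\Lambda_{1/2}(N)$.
\end{thm}
\begin{proof}The first bound in Theorem \ref{ThmUpper} is $\ll(\log N)^{2\sqrt2}$ by Mertens' theorem.

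For the lower bound let $|S|\leq N$. Replace $G(x,y)$ by $0$ whenever $x$ and $y$ differ in the exponent of a prime exceeding $N^5$. Each entry so removed is at most $N^{-5/2}$, so the change has norm at most $N^{-3/2}$. What remains is a direct sum of GCD matrices of sets which, after translation, involve only primes up to $N^5$. By Theorem \ref{ThmCS}, the smallest eigenvalue of each summand is at least
\[
\frac1{\Lambda_{1/2}(N)}\prod_{p\leq N^5}\frac{p-1}{p+1}\gg\frac1{\Lambda_{1/2}(N)(\log N)^2}.
\]
Since $\Lambda_{1/2}(N)\leq N$, this is more than twice $N^{-3/2}$ for large $N$, and the lower bound follows. The last assertion holds because $\log\Lambda_{1/2}(N)/\log\log N\to\infty$ \cite{BS}.
\end{proof}

\section{Weights Tending to Zero}
\label{SecNull}

For $\alpha<1/2$ the product in Theorem \ref{ThmCS} is far too small to be useful. We would like to apply Corollary \ref{CorDown} to the down-set generated by $S$, but its size is not bounded in terms of $|S|$. Instead we form down-sets only around clusters of nearby points, and show that different clusters barely interact. The idea of using M\"obius inversion on nearby points and estimating the distant ones appears in work on population recovery \cite{DST,LZ}.

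Distances are measured in the translation invariant metric
\[
d(x,y)=-\log G(x,y)=\sum_j|x_j-y_j|\log(1/t_j).
\]

\subsection{Clusters}

We use the ball growing argument of Awerbuch \cite{Awerbuch}, in a form familiar from metric Ramsey theory \cite{MN}.

\begin{thm}
\label{ThmClusters}
Let $m$ be a probability measure on a metric space $S$ with at most $N$ points. Let $R>0$, and let $L$ be a positive integer. Then there are nonempty sets $B_1,\ldots,B_\ell\subset S$ and points $x_1,\ldots,x_\ell\in S$ such that $B_i$ lies within distance $(L-1)R$ of $x_i$, distinct sets $B_i$ are more than $R$ apart, and $\sum_im(B_i)\geq N^{-1/L}$.
\end{thm}
\begin{proof}Repeat the following step until no mass remains. Let $x$ be a heaviest remaining point, and let $m_k$ be the mass of the remaining points within distance $kR$ of $x$. Since $m_L\leq Nm_0$, there is a $k<L$ with $m_{k+1}\leq N^{1/L}m_k$. Make the remaining points within distance $kR$ of $x$ into a cluster, and then delete all points within distance $(k+1)R$ of $x$. Each cluster holds at least the fraction $N^{-1/L}$ of the mass deleted with it.
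\end{proof}

\subsection{The Lower Bound}

\begin{defn}For $R\geq0$, let $\Phi(R)$ be the supremum of $\max\{\tau(x),1/w(x)\}$ over all $x\in\X$ with $d(0,x)\leq R$.
\end{defn}

\begin{thm}
\label{ThmLocalize}
Let $N\geq2$, let $L$ be a positive integer, and suppose that $\Phi=\Phi(12L\log N)$ is at most $N$. Then
\[
1/\lambda_t(N)\leq16\,N^{1/L}\,\Phi^3\,\Lambda_t(N).
\]
\end{thm}
\begin{proof}Let $|S|\leq N$, and let $f$ be a real unit eigenvector of $G_S$ for $\lambda(S)$. For finitely supported real functions $a,a'$ on $\X$, write
\[
(Ga)(y)=\sum_xG(y,x)a(x),\qquad[a,a']=\sum_y(Ga)(y)\,a'(y).
\]
This is an inner product, and $[f,f]=\lambda(S)$. We will construct a function $a$ for which $[a,f]$ is large and $[a,a]$ is not.

Put $R=12\log N$, and apply Theorem \ref{ThmClusters} to the measure $f^2$. Let $g_i$ be the restriction of $f$ to $B_i$, extended by zero. Then
\[
m=\sum_i\|g_i\|_2^2\geq N^{-1/L}\geq1/N.
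\]

Fix $i$, and for the moment translate so that $x_i=0$. Let $D_i$ be the down-set generated by the points of $S$ within distance $LR$ of $0$. All of $D_i$ lies within this distance of $0$. Hence $|D_i|\leq\Phi N\leq N^2$, and $1/w\leq\Phi\leq N$ on $D_i$. By Corollary \ref{CorDown} and (\ref{EqSubadditive}),
\[
1/\lambda(D_i)\leq Y,\qquad\textup{where }Y=2\Phi^3\Lambda_t(N).
\]
Let $a_i=G_{D_i}^{-1}g_i$, extended by zero. Then
\begin{equation}
\label{EqInterpolate}
Ga_i=g_i\textup{ on }D_i,\qquad[a_i,a_i]\leq Y\|g_i\|_2^2.
\end{equation}
By Theorem \ref{ThmFactor} we have $a_i=M^TW^{-1}Mg_i$ and $WZ^Ta_i=Mg_i$ on $D_i$. Together with (\ref{EqFactor}), this gives the formulas
\begin{align*}
a_i(y)&=\sum_{z\in D_i}\sum_{x\in B_i}M(z,y)\,w(z)^{-1}M(z,x)\,g_i(x),\\
(Ga_i)(y)&=\sum_{z\in D_i}\sum_{x\in B_i}Z(y,z)\,M(z,x)\,g_i(x),
\end{align*}
both valid for every $y\in\X$. Each sum has at most $N^3$ terms. Also $|g_i|\leq1$, and $|M|$ and $Z$ are bounded by $e^{-d}$. The triangle inequality for $d$ now yields
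\begin{equation}
\label{EqDecay}
|a_i(y)|\leq N^4e^{-d(y,B_i)},\qquad|(Ga_i)(y)|\leq N^3e^{-d(y,B_i)}.
\end{equation}
Statements (\ref{EqInterpolate}) and (\ref{EqDecay}) do not depend on the origin. We translate back and set $a=\sum_ia_i$.

If $i\neq k$, then $d(y,B_i)+d(y,B_k)>R$ for every $y$. Summing over $y\in D_k$, we find from (\ref{EqDecay}) that $|[a_i,a_k]|\leq N^9e^{-R}=N^{-3}$. There are at most $N$ clusters, so
\[
[a,a]\leq Ym+N^{-1}\leq2Ym.
\]
If $y\in S\setminus D_i$, then $d(y,x_i)>LR$, and so $d(y,B_i)>R$. Therefore
\[
[a,f]=m+\sum_i\sum_{y\in S\setminus D_i}(Ga_i)(y)f(y)\geq m-N^5e^{-R}\geq m/2.
\]
The Cauchy--Schwarz inequality gives $m^2/4\leq2Ym\,\lambda(S)$. Thus $1/\lambda(S)\leq8Y/m\leq8YN^{1/L}$, as required.
\end{proof}

\begin{thm}
\label{ThmNull}
If $t_j\to0$, then $\lambda_t(N)\Lambda_t(N)=N^{o(1)}$.
\end{thm}
\begin{proof}The second bound in Theorem \ref{ThmUpper} is $N^{o(1)}$. For the other direction let $\varepsilon>0$. The $j$th factor of
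\[
\tau(x)e^{-\varepsilon d(0,x)}=\prod_j(|x_j|+1)\,t_j^{\varepsilon|x_j|}
\]
is bounded for each $j$, and is at most $1$ once $t_j^\varepsilon\leq1/2$. So $\tau(x)\leq C_\varepsilon e^{\varepsilon d(0,x)}$. Since $x$ has at most $\log_2\tau(x)$ nonzero coordinates,
\begin{equation}
\label{EqW}
1/w(x)\leq\tau(x)^{-\log_2(1-t_1^2)}.
\end{equation}
Hence $\Phi(R)=e^{o(R)}$. Theorem \ref{ThmLocalize} now gives $\lambda_t(N)\Lambda_t(N)\geq N^{-1/L-o(1)}$ for every fixed $L$.
\end{proof}

For the weights $p^{-\alpha}$ the error can be made explicit.

\begin{thm}
\label{ThmBelow}
If $0<\alpha<1/2$, then
\[
N^{1-2\alpha}\ll1/\lambda_\alpha(N)\leq N^{1-2\alpha}\exp\left(O\Big(\frac{\log N}{\sqrt{\log\log N}}\Big)\right).
\]
\end{thm}
\begin{proof}The integers $1,\ldots,N$ form a down-set. The column of $Q$ indexed by the integer $1$ has entry $n^{-\alpha}$ for each squarefree $n\leq N$, so its squared length is $\gg N^{1-2\alpha}$. Corollary \ref{CorDown} gives the left inequality.

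If $d(0,x)\leq R$, then $\tau(x)$ is the number of divisors of an integer not exceeding $e^{R/\alpha}$. The divisor bound and (\ref{EqW}) show that $\Phi(R)=\exp(O(R/\log R))$. Apply Theorem \ref{ThmLocalize} with $L=\lceil\sqrt{\log\log N}\,\rceil$, and insert the bound $\Lambda_\alpha(N)\leq N^{1-2\alpha}(\log N)^{O(1)}$ from Section \ref{SecIntro}.
\end{proof}

\section{Weights Without Decay}
\label{SecBounded}

Suppose that $t_j=\rho$ for all $j$. For $S=\{0,1\}^r$ and $N=2^r$, the matrix $G_S$ is a Kronecker power, and
\begin{equation}
\label{EqCube}
\lambda(S)=(1-\rho)^r=N^{-\log_2(1/(1-\rho))}.
\end{equation}
Since $\Lambda_t(N)\leq N$, the conclusion of Theorem \ref{ThmNull} fails when $\rho>1/2$. We now show that (\ref{EqCube}) is nevertheless close to the worst case. Here we work directly with the commuting idempotents that select the value of one coordinate.

\subsection{Commuting Idempotents}

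For $0<\beta\leq1$ and a matrix $A$, let $\nu(A)=\tr(A^*A)^{\beta/2}$ be the sum of the $\beta$th powers of the singular values of $A$. We will see that, for small $\beta$, this quantity cannot increase when $A$ is multiplied by a bounded idempotent commuting with it. The main step compares a sum of two matrices with the result of stacking them.

\begin{thm}
\label{ThmStack}
Let $K\geq1$ and $\delta=\sqrt{1-K^{-2}}$. Let $X$ and $Y$ be complex matrices of the same shape such that $|\langle u,v\rangle|\leq\delta\|u\|\|v\|$ for all $u\in\ran X$ and $v\in\ran Y$. Then
\[
\nu\begin{pmatrix}X\\Y\end{pmatrix}\leq\nu(X+Y)+\theta\,\nu(Y),\qquad\textup{where }\theta=\beta\int_0^{\arcosh K}(\cosh x)^{-\beta}\,dx.
\]
\end{thm}
\begin{proof}After restricting to the orthogonal complement of $\ker X\cap\ker Y$, we may assume that this intersection is zero. For $0\leq s\leq1$ put
\[
H_s=X^*X+Y^*Y+s(X^*Y+Y^*X),\qquad k_s=(1-s^2\delta^2)^{-1/2}.
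\]
Then $\langle H_sv,v\rangle\geq\|Xv\|^2+\|Yv\|^2-2s\delta\|Xv\|\|Yv\|$. Completing the square in each of the two ways gives
\begin{equation}
\label{EqDominate}
X^*X\preceq k_s^2H_s,\qquad Y^*Y\preceq k_s^2H_s.
\end{equation}
In particular $H_s$ is positive definite, so $\varphi(s)=\tr H_s^{\beta/2}$ is smooth. Its values at $0$ and at $1$ are the values of $\nu$ on the stacked matrix and on $X+Y$. We have
\[
\varphi'(s)=\beta\operatorname{Re}\tr\big(H_s^{\beta/2-1}X^*Y\big)=\beta\operatorname{Re}\tr\big((XH_s^{-1/2})^*\,\Pi_X\Pi_Y\,YH_s^{(\beta-1)/2}\big),
\]
where $\Pi_X$ and $\Pi_Y$ are the orthogonal projections onto $\ran X$ and $\ran Y$. By hypothesis $\|\Pi_X\Pi_Y\|\leq\delta$, and by (\ref{EqDominate}) $\|XH_s^{-1/2}\|\leq k_s$.

The function $x\mapsto x^{\beta-1}$ reverses the order of positive definite matrices \cite[Chapter V]{Bhatia}. Apply this to $H_s+k_s^{-2}\varepsilon I\succeq k_s^{-2}(Y^*Y+\varepsilon I)$, multiply by $Y$ on the left and $Y^*$ on the right, and let $\varepsilon\to0$. The result is
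\[
YH_s^{\beta-1}Y^*\preceq k_s^{2-2\beta}(YY^*)^\beta.
\]
So the trace norm of $YH_s^{(\beta-1)/2}$ is at most $k_s^{1-\beta}\nu(Y)$, and
\[
|\varphi'(s)|\leq\beta\delta\,k_s^{2-\beta}\,\nu(Y).
\]
Integrate over $[0,1]$ with the substitution $s\delta=\tanh x$, under which $k_s=\cosh x$.
\end{proof}

\begin{thm}
\label{ThmMonotone}
Let $P$ be an idempotent matrix with $\|P\|\leq K$, where $K\geq1$, and let $\beta=1/\log_2(4K)$. If $A$ commutes with $P$, then $\nu(AP)\leq\nu(A)$.
\end{thm}
\begin{proof}If $u\in\ran P$ and $v\in\ker P$, then $\|u\|\leq K\|u+zv\|$ for all $z\in\C$. Minimizing over $z$ gives $|\langle u,v\rangle|\leq\delta\|u\|\|v\|$, with $\delta$ as in Theorem \ref{ThmStack}. The same holds for $P^*$.

Let $X=AP$ and $Y=A(I-P)$. Their ranges lie in $\ran P$ and $\ker P$, and the ranges of their adjoints lie in $\ran P^*$ and $\ker P^*$. We apply Theorem \ref{ThmStack} to the block rows $(X^*\ \ 0)$ and $(0\ \ Y^*)$, and then to $X$ and $Y$. Since $\nu$ is unchanged by taking adjoints,
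\[
\nu(X)+\nu(Y)=\nu\begin{pmatrix}X^*&0\\0&Y^*\end{pmatrix}\leq\nu\begin{pmatrix}X\\Y\end{pmatrix}+\theta\,\nu(Y)\leq\nu(A)+2\theta\,\nu(Y).
\]
It remains to check that $\theta\leq1/2$. From $\cosh x\geq\max\{1,e^x/2\}$ and $\arcosh K\leq\log(2K)$ we get
\[
\theta\leq\beta\log2+1-K^{-\beta}.
\]
Our choice of $\beta$ gives $K^{-\beta}=4^\beta/2\geq1/2+\beta\log2$, which is what we need.
\end{proof}

\begin{thm}
\label{ThmIdempotents}
Let $P_1,\ldots,P_r$ be commuting idempotents on a Hilbert space of dimension $n$, each of norm at most $K\geq1$. Then
\[
\|P_1\cdots P_r\|\leq n^{2+\log_2K}.
\]
When $n$ is a power of $2$, the norm can equal $n^{\log_2K}$.
\end{thm}
\begin{proof}Applying Theorem \ref{ThmMonotone} $r$ times, we find
\[
\|P_1\cdots P_r\|^\beta\leq\nu(P_1\cdots P_r)\leq\nu(I)=n,
\]
and $1/\beta=2+\log_2K$. For the example, let $P_j$ act as a fixed idempotent of norm $K$ on the $j$th factor of $(\C^2)^{\otimes r}$, and as the identity on the other factors.
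\end{proof}

Wermer \cite{Wermer} showed that finitely many commuting operators which are separately similar to normal operators are simultaneously so. The constant in his argument grows with the number of operators. In finite dimensions we obtain a polynomial bound that does not.

\begin{cor}
\label{CorWermer}
Suppose that each member of a commuting family of complex $n\times n$ matrices is diagonalized by some matrix of condition number at most $K$. Then the family is diagonalized by a single matrix of condition number at most $n^{3+\log_2K}$.
\end{cor}
\begin{proof}Every spectral projection of every member has norm at most $K$. The projections $F_1,\ldots,F_m$ onto the joint eigenspaces are finite products of these, so their norms are at most $B=n^{2+\log_2K}$. The matrix $H=\sum_iF_i^*F_i$ satisfies $m^{-1}I\preceq H\preceq mB^2I$. The joint eigenspaces are orthogonal for the inner product $\langle Hu,v\rangle$. Thus conjugation by $H^{1/2}$, which has condition number at most $mB\leq nB$, produces a commuting family of normal matrices. A unitary matrix diagonalizes that family.
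\end{proof}

\subsection{The Polynomial Bound}

\begin{thm}
\label{ThmBounded}
If $t_j\leq\rho<1$ for all $j$, then
\[
\lambda_t(N)\geq N^{-5-\log_2(1/(1-\rho))}.
\]
\end{thm}
\begin{proof}Let $|S|\leq N$, and give $\C^S$ the norm $\|f\|_G^2=\langle G_Sf,f\rangle$. Let $P_{j,a}$ be multiplication by the indicator function of $\{x:x_j=a\}$. These operators are commuting idempotents.

On $\ell^2(\Z)$, the Cauchy--Schwarz inequality and (\ref{EqInverse}) give
\[
|h(a)|^2\leq T_j^{-1}(a,a)\,\langle T_jh,h\rangle\leq\frac{1}{1-\rho}\,\langle T_jh,h\rangle.
\]
As $T_j(a,a)=1$, this says that $PT_jP\preceq(1-\rho)^{-1}T_j$, where $P$ is the coordinate projection at $a$. Tensoring with the other $T_i$ shows that $P_{j,a}$ has norm at most $K=(1-\rho)^{-1/2}$ for $\|\cdot\|_G$.

Fix $x\in S$, and let $j$ run over the coordinates that $S$ involves. The product of the $P_{j,x_j}$ sends $f$ to the function that equals $f(x)$ at $x$ and vanishes elsewhere. This function has norm $|f(x)|$. By Theorem \ref{ThmIdempotents},
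\[
|f(x)|^2\leq N^{4+2\log_2K}\langle G_Sf,f\rangle.
\]
Summing over $x\in S$ finishes the proof.
\end{proof}

\noindent{\bf Remark:} By (\ref{EqCube}), the exponent in Theorem \ref{ThmBounded} is best possible apart from the additive constant $5$, uniformly in $\rho$.

\section{Further Directions}
\label{SecFurther}

We have an asymptotic equality between $\lambda_\alpha(N)$ and $1/\Lambda_\alpha(N)$ only for $\alpha>1/2$. At $\alpha=1/2$ our bounds leave a power of $\log N$ undetermined. For $\alpha<1/2$ they identify the power of $N$, but the error in Theorem \ref{ThmBelow} is much larger than the power of $\log N$ to which $\Lambda_\alpha(N)$ is known. The loss comes from discarding mass between the clusters and from enlarging each cluster to a down-set. It would be interesting to know whether $\lambda_\alpha(N)\Lambda_\alpha(N)$ stays between positive constants for every $\alpha>0$. A related question is whether the smallest eigenvalue, like the largest, can always be attained on down-sets.

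For constant weights, the exact exponent of $\lambda_t(N)$ remains to be found, as does the least constant that can replace $2$ in Theorem \ref{ThmIdempotents}. The proof of that theorem uses the Hilbert space structure in an essential way, and we do not know whether a polynomial bound holds for commuting contractive projections on an arbitrary $n$-dimensional normed space.

\end{document}
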